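# Rogue Waves of Unbounded Peak Amplitude: Exact Heights, Their Law in Weak Noise, and Persistence beyond Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Liu and Kevrekidis found fundamental rogue waves of about 1200 times the background in an integrable, coherently coupled nonlinear Schrödinger system. In simulations they saw waves of about 80 times the background emerge from noise. We give an exact height formula for these rogue waves and show that both components can be arbitrarily high. For a periodic plane wave seeded by weak Gaussian noise, we derive the limiting law of the height of the first wave in closed form. The law has an atom at infinity: at the frequency of maximal gain, both fields blow up with probability tending to $1/\sqrt3$. Ultra-high waves also occur away from integrability. For each prescribed level there is an interval of coupling coefficients on which weak noise drives both fields past that level with probability tending to one.

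## 1. Introduction

The basic models of a rogue wave are the Peregrine soliton [1] and the Akhmediev breather [2] of the focusing nonlinear Schrödinger (NLS) equation. Neither exceeds three times its background. Coupled fields can do better. With self-steepening, a fundamental wave can reach five times the background [3], and one component can grow much further at the expense of the other [4].

Sun, Liu and Kevrekidis [5] obtained far larger values, in both components, for a coherently coupled system with a sign-indefinite energy. They exhibited rational waves exceeding 1200 times the background, observed about 80 times in a noisy simulation, and asked whether such waves survive beyond the integrable limit. Related waves were later found on mixed backgrounds [6]. Very recently, Wang et al. [7] showed that Akhmediev breathers of the Fokas–Lenells equation have unbounded height near a critical carrier and modulation frequency. In their coupled model only one component diverges, and excitation is studied numerically with a tuned harmonic input.

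The work closest to ours in method concerns the nonlocal NLS equation. It has singular solitons [8], singular rogue waves [9], and perturbed solitons that continue past blow-up [10]. Santini [11], extending the matched asymptotics of Ref. [12], found that its first Akhmediev-type wave is regular or singular depending on the initial perturbation. Blow-up caused by complex poles reaching the real axis is also known for KdV-type equations [13].

In this paper we prove that arbitrarily high waves need neither a tuned input nor integrability. Theorem 1 gives the exact height and regularity threshold of the waves of Ref. [5]. Theorem 2, the main result, gives the law of the first wave produced by weak noise, including the probability of blow-up. Theorems 3 and 4 treat other coupling coefficients and other nonlinearities. We know of no earlier results of the last three kinds.

## 2. Mathematical Formulation

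We consider

$$
\begin{aligned}
&iQ_{1z}+Q_{1tt}+2\left[|Q_1|^2-(1+\chi)|Q_2|^2\right]Q_1-2\chi Q_1^*Q_2^2=0,\\
&iQ_{2z}+Q_{2tt}+2\left[(1+\chi)|Q_1|^2-|Q_2|^2\right]Q_2+2\chi Q_2^*Q_1^2=0,
\end{aligned}\tag{1}
$$

with real $\chi$. The model of Ref. [5] is $\chi=1$, and $\chi=0$ is the mixed-sign Manakov system. We know of no Lax pair for other values.

The background is $(a_1,ia_2)e^{2iz}$ with $a_1>a_2>0$, scaled so that $a_1^2-a_2^2=1$. We write $\mu=a_2/a_1$ and call $M_j=\sup|Q_j|/a_j$ the *height* of component $j$. Put

$$q=\frac{Q_1+iQ_2}{a_1-a_2},\qquad p=\frac{Q_1^*+iQ_2^*}{a_1+a_2}.$$

A similar substitution decouples the sign-definite integrable system [14]. The inverse is

$$\frac{Q_1}{a_1}=\frac{1-\mu}{2}\,q+\frac{1+\mu}{2}\,p^*,\qquad
\frac{Q_2}{ia_2}=\frac{1+\mu}{2\mu}\,p^*-\frac{1-\mu}{2\mu}\,q.\tag{2}$$

Since $qp=|Q_1|^2-|Q_2|^2+2i\,\mathrm{Re}(Q_1Q_2^*)$, Eqs. (1) become

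$$iq_z+q_{tt}+2f(qp)q=0,\qquad -ip_z+p_{tt}+2f(qp)p=0,\tag{3}$$

with $f(V)=\mathrm{Re}\,V+i\chi\,\mathrm{Im}\,V$. For any $f$, the integral of $qp$ is conserved. Its real part is the indefinite energy of Ref. [5].

For $\chi=1$, Eqs. (3) are the unreduced AKNS system [15]. They contain no complex conjugates, so *complex* translates of analytic solutions are again solutions. Let $0<\phi<\pi/2$ and

$$s=\sin\phi,\quad c=\cos\phi,\quad k=2s,\quad\sigma=2\sin2\phi,\quad T=kt,\quad Z=\sigma z.$$

The translates of the Akhmediev breather are

$$q=e^{2iz-2i\phi}\frac{\tau_1}{\tau_0},\quad p=e^{-2iz+2i\phi}\frac{\tau_{-1}}{\tau_0},\quad
\tau_n=\cosh(Z+i\eta-2in\phi)-c\cos(T+i\xi),\tag{4}$$

with $\xi\in\mathbb R$ and $-\pi/2<\eta\le\pi/2$. Setting $(\xi,\eta)=(a\phi,b\phi)$ and letting $\phi\to0$ gives the translates of the Peregrine soliton:

$$q=e^{2iz}\Big[1-\frac{4(1+iY)}{D}\Big],\quad p=e^{-2iz}\Big[1-\frac{4(1-iY)}{D}\Big],\quad D=1+X^2+Y^2,\tag{5}$$

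where $X=2t+ia$ and $Y=4z+ib$. The fields $Q_j$ then have the quartic denominator $|D|^2$. The Appendix shows that these are the rogue waves of Ref. [5].

For periodic data we use the standard local theory. If $f$ is a polynomial in $V$ and $V^*$, Eqs. (3) are locally well posed in each Sobolev algebra $H^N$, $N\ge1$. Solutions depend continuously on data and coefficients, and they continue as long as they remain bounded.

## 3. Analytical Verification

### Peak amplitudes

**Theorem 1.** *Let $\chi=1$. The breather (4) has a nonvanishing denominator exactly when $\cos\eta>c\cosh\xi$, and then*

$$M_1=\frac{2s\,(s\cos\eta+\mu c\sin\eta)}{\cos\eta-c\cosh\xi}-1.\tag{6}$$

*The rogue wave (5) is regular exactly when $\delta=1-a^2-b^2>0$, and then*

$$M_1=\frac{4(1+\mu b)}{\delta}-1,\qquad M_2=\frac{4\Gamma}{\mu\delta}+O(\delta^{-1/2}),\tag{7}$$

*where $\Gamma^2=\max_{0\le U\le1}[(\mu+b)^2U^2+(1+\mu b)^2U(1-U)]\ge(1-\mu)^2/4$. Both heights tend to infinity as $\delta\downarrow0$.*

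*Proof.* Set $m=c\cosh\xi$, $\ell=c\sinh\xi$, $C_n=\cos(\eta-2n\phi)$ and $S_n=\sin(\eta-2n\phi)$. Then

$$\tau_n=C_n\cosh Z-m\cos T+i(S_n\sinh Z+\ell\sin T).$$

If $C_0>m$, then $\mathrm{Re}\,\tau_0>0$. If $C_0\le m$ and $\xi=0$, there is a zero at $Z=0$. For $\xi\ne0$, eliminating $T$ shows that $\tau_n$ has a zero at level $Z$ exactly when

$$\sinh^2Z=\ell^2\,\frac{m^2-C_n^2}{m^2-c^2C_n^2}.\tag{8}$$

This proves the first criterion.

Now assume $d=C_0-m>0$, so that $\theta=\phi-\eta\in(0,2\phi)$. At the origin $\tau_1/\tau_0=-K$, where $K=(m-C_1)/d$. We have

$$(K+1)d=2s\sin\theta,\qquad (K-1)d=2(m-c\cos\theta)>0.$$

Put $\Lambda=mK(K+1)d$, $\mathbf r=(\sinh Z,\sin T)$ and $\mathbf s_n=(S_n,\ell)$. Using $\cosh^2Z-\cos^2T=|\mathbf r|^2$, we find

$$
\begin{aligned}
K^2|\tau_0|^2-|\tau_1|^2={}&m(K+1)[m(K-1)+Kd](\cosh Z-\cos T)^2\\
&+\Lambda|\mathbf r|^2+K^2(\mathbf s_0\cdot\mathbf r)^2-(\mathbf s_1\cdot\mathbf r)^2.
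\end{aligned}
$$

The second line is a quadratic form in $\mathbf r$ that is positive in the direction orthogonal to $\mathbf s_1$. It is therefore nonnegative if its determinant is. From $|\mathbf s_n|^2=s^2+m^2-C_n^2$ we get $K^2|\mathbf s_0|^2-|\mathbf s_1|^2=s^2(K^2-1)-2\Lambda$. Also $\mathbf s_0\times\mathbf s_1=2s\ell\cos\theta$. The determinant is

$$\Lambda s^2(K^2-1)-\Lambda^2-4K^2s^2\ell^2\cos^2\theta=\Lambda s^2(K^2-1)-4K^2s^2(m^2-c^2\cos^2\theta).$$

Since $m^2-c^2\cos^2\theta\le2m(m-c\cos\theta)=m(K-1)d$, this is at least $\Lambda s^2(K-1)^3/(K+1)>0$.

Hence $|q|$ is largest at the origin, where it equals $2s\sin(\phi-\eta)/d-1$. Reversing the signs of $Z$ and $\eta$ gives the maximum $2s\sin(\phi+\eta)/d-1$ for $|p|$. At the origin $q$ and $p^*$ have the same phase, so Eq. (2) yields Eq. (6).

For the rational wave put $x=2t$ and $y=4z$. Then $D=\delta+x^2+y^2+2i(ax+by)$, which has a real zero exactly when $\delta\le0$. Such a zero is a singularity, because $e^{-2iz}q+e^{2iz}p=2-8/D$. For $\delta>0$ the inequalities above pass to the limit $\phi\to0$ and give $M_1$.

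Finally, $|y/D|\le1/(2\sqrt\delta)$, so Eq. (2) gives

$$\frac{|Q_2|}{a_2}=\frac{4}{\mu\delta}\left|(\mu+b)\,\mathrm{Re}\frac\delta D-i(1+\mu b)\,\mathrm{Im}\frac\delta D\right|+O(\delta^{-1/2}).$$

Because $\mathrm{Re}\,D\ge\delta$, the number $\delta/D$ lies in the disc with diameter $[0,1]$. The modulus above is convex, so its maximum on that disc is attained on the boundary. This maximum equals $\Gamma$ and occurs at a point $1/(1+i\upsilon)$ with $|\upsilon|\le1$. At $(x,y)=\delta\upsilon(a,b)/2$, the value of $\delta/D$ is within $O(\delta)$ of that point. ∎

For the three high examples of Ref. [5], Eq. (7) gives $M_1\approx26.5$, $110.3$ and $1248$. The reported lower bounds were 26, 110 and 1200.

### Modulation instability

Fix a period $L>\pi$ such that the gain $\kappa\sqrt{4-\kappa^2}$ has a unique maximizer $k=2\sin\phi$ among the frequencies $\kappa\in(2\pi/L)\mathbb Z\cap(0,2)$. This excludes only a discrete set of $L$. Any number of modes may be unstable, and $k\to\sqrt2$ as $L\to\infty$.

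Write $q=e^{2iz}(1+w_1)$ and $p=e^{-2iz}(1+w_2)$. Then $w_z=\mathcal Lw+\mathcal N(w)$, where $\mathcal N$ is a polynomial in $w,w^*$ with no terms of degree below two. For $\chi=1$, the operator $\mathcal L$ acts at frequency $\kappa$ as

$$\mathcal L_\kappa=i\begin{pmatrix}2-\kappa^2&2\\-2&\kappa^2-2\end{pmatrix},\qquad \mathcal L_\kappa^2=\kappa^2(4-\kappa^2)I.\tag{9}$$

The matrices $e^{z\mathcal L_\kappa}$ are uniformly bounded for large $\kappa$, and neutral modes grow at most linearly. Hence, in each $H^N$,

$$\|e^{z\mathcal L}-e^{\sigma z}\Pi\|\le Ce^{\sigma'z}\quad(z\ge0)\quad\text{for some }0<\sigma'<\sigma,\tag{10}$$

where $\Pi$ projects onto the fastest modes. Explicitly,

$$\Pi w=(\alpha e^{ikt}+\beta e^{-ikt})\,\mathbf e,\quad \mathbf e=(ie^{-i\phi},-ie^{i\phi}),\quad
\sigma\alpha=e^{-i\phi}\hat w_1(k)+e^{i\phi}\hat w_2(k),\tag{11}$$

and $\beta$ is given by the same expression at $-k$.

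As $z\to-\infty$, the breather (4) has $w=\sigma e^{Z+i\eta}\cos(T+i\xi)\,\mathbf e+O(e^{2Z})$. So if $\alpha\beta\ne0$, the mode (11) is the leading term of a real translate of the breather with

$$e^{-2\xi+2i\eta}=\alpha/\beta^*.\tag{12}$$

The next lemma justifies this matching. Its proof is a standard dominant-mode argument (compare Ref. [16]).

**Lemma 1.** *Assume Eq. (10). Let $W$ solve $w_z=\mathcal Lw+\mathcal N(w)$ on $(-\infty,z_*)$, with $W=e^{\sigma z}\Pi w_0+O(e^{2\sigma z})$ in $H^N$ as $z\to-\infty$. Let $w$ be the solution with $w(0)=\epsilon w_0$, and put $z_\epsilon=\sigma^{-1}\ln(1/\epsilon)$. Then for each fixed $R<z_*$,*

$$\sup_{0\le z\le z_\epsilon+R}\|w(z)-W(z-z_\epsilon)\|_{H^N}\to0\quad\text{as }\epsilon\to0.$$

*If $W$ is global and bounded in $H^N$, one may take $R=\sqrt{z_\epsilon}$.*

*Proof.* The difference $\Delta$ has $\Delta(0)=\epsilon(1-\Pi)w_0+O(\epsilon^2)$. In the range $\epsilon e^{\sigma z}\le\nu\le1$, Eq. (10) gives $\|e^{z\mathcal L}\Delta(0)\|\le B\epsilon e^{\sigma'z}$ for some constant $B$.

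As long as $\|\Delta\|\le2B\epsilon e^{\sigma'z}$, both solutions are $O(\epsilon e^{\sigma z})$. The Duhamel term is then at most

$$C\int_0^ze^{\sigma(z-y)}\,\epsilon e^{\sigma y}\,\epsilon e^{\sigma'y}\,dy\le\frac{C\nu}{\sigma'}\,\epsilon e^{\sigma'z}.$$

For a small fixed $\nu$ the assumed bound therefore persists throughout the range. Thus $\|\Delta\|=O(\epsilon^{1-\sigma'/\sigma})$ up to $z=z_\epsilon-\sigma^{-1}\ln(1/\nu)$. By Gronwall's inequality, the remaining interval costs a factor $O(1)$ in the first case and $e^{O(\sqrt{z_\epsilon})}$ in the second. ∎

### Robustness of the singularity

Lemma 1 shows that a solution near a singular breather becomes large. It does not show that the solution blows up. For that we turn poles into zeros, which are stable under perturbation.

Call a zero of a complex function of $(t,z)$ *nondegenerate* if its real Jacobian is nonzero. We use the following observation twice.

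**(P)** Suppose that $q=A/\tau$ and $p^*=B/\tau^*$, with $A,B,\tau$ smooth near a nondegenerate zero $(t_*,z_*)$ of $\tau$ at which $A\ne0$. Then both $\max_t|Q_j|$ grow at least like a constant times $(z_*-z)^{-1}$ as $z\uparrow z_*$.

Indeed, along straight rays from $z<z_*$, the limiting phase of $\tau$ sweeps an interval of length $\pi$. In each combination (2), the leading terms can cancel on at most one ray.

**Lemma 2.** *Let $\chi=1$, let $w_0$ be smooth, and let $W$ in Lemma 1 be a breather with $C_0<m$, $\xi\ne0$ and $C_1^2\ne C_0^2$. Let $z_*$ be its first singular level. For all small $\epsilon$, both components of the perturbed solution blow up at a distance $z_\epsilon+z_*+o(1)$.*

*Proof.* By Eq. (8), the zeros of $\tau_0$ have $Z\ne0$. Their Jacobian in $(T,Z)$ is

$$-\sinh Z\cosh Z\,\big(mS_0^2/\ell+\ell C_0^2/m\big)\ne0.$$

The right side of Eq. (8) is strictly decreasing in $C_n^2$, so $\tau_1$ has no zero at level $z_*$. Choose $z_-<z_*<z_+$ such that $\tau_1\neq0$ for $z_-\le z\le z_+$.

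We now use the classical Toda transformation of the AKNS system [17]:

$$\tilde p=1/q,\qquad\tilde q=q\,(qp+\partial_t^2\ln q).\tag{13}$$

To check that it preserves solutions, write locally $q=e^\omega$ and $V=qp$. Equations (3) give

$$i\omega_z=-\omega_{tt}-\omega_t^2-2V,\qquad iV_z=V_{tt}-2(\omega_tV)_t.$$

Hence $\tilde V=V+\omega_{tt}$ satisfies $i\tilde V_z=-\tilde V_{tt}-2(\omega_t\tilde V)_t$. Substitution shows that $\tilde q=\tilde Ve^\omega$ and $\tilde p=e^{-\omega}$ solve Eqs. (3). The inverse map is

$$q=1/\tilde p,\qquad p=(\tilde q\tilde p^3+\tilde p\tilde p_{tt}-\tilde p_t^2)/\tilde p.\tag{14}$$

The functions in Eq. (4) satisfy $\tau_{n+1}\tau_{n-1}=\tau_n^2+\tau_n\tau_{n,tt}-\tau_{n,t}^2$. The image of the breather is therefore

$$\tilde q=e^{2iz-2i\phi}\tau_2/\tau_1,\qquad\tilde p=e^{-2iz+2i\phi}\tau_0/\tau_1,$$

which is smooth on $[z_-,z_+]$.

Shift the perturbed solution by $z_\epsilon$ and remove the resulting constant phase. By Lemma 1, its image under (13) at $z_-$ converges to that of the breather in every $H^N$. The solution $(\tilde q,\tilde p)$ with these data thus exists on $[z_-,z_+]$ and converges there in $C^1$. Nondegenerate zeros persist, so $\tilde p$ first vanishes at a level $z_b\to z_*$, and it does so nondegenerately.

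By uniqueness, Eq. (14) holds as long as $(q,p)$ exists and $q\ne0$. That equation keeps $q$ away from zero and keeps $(q,p)$ finite before $z_b$. It therefore holds on all of $[z_-,z_b)$, and (P) applies with $\tau=\tilde p$. ∎

### Excitation from noise

We take the initial data

$$Q_1(t,0)=a_1+\epsilon n_1(t),\qquad Q_2(t,0)=ia_2+\epsilon n_2(t).\tag{15}$$

Here $n_1,n_2$ are independent copies of a smooth, stationary, $L$-periodic, circular complex Gaussian field with equal nonzero variances at the frequencies $\pm k$. Let $M_j^\epsilon$ be the height of the solution over the window $0\le z\le z_\epsilon+\sqrt{z_\epsilon}$, cut off at blow-up if that occurs. In each model below, $z_\epsilon$ is defined by that model's largest growth rate.

**Theorem 2.** *Let $\chi=1$. For every $h\ge1$,*

$$\lim_{\epsilon\to0}\mathbb P(M_1^\epsilon>h)=\frac{c}{\sqrt{2\max(c,\varrho_h)^2-c^2}},\qquad
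\varrho_h=\frac{\sqrt{(h+\cos2\phi)^2+\mu^2\sin^22\phi}}{h+1}.\tag{16}$$

*The probability that both components blow up within the window tends to*

$$P_\infty=\sqrt{\frac{4-k^2}{4+k^2}}.\tag{17}$$

*Proof.* The fields $n_1\pm in_2$ are independent and circular. By Eq. (11), $\alpha$ and $\beta$ are independent circular Gaussians of equal variance. By Eq. (12), $\eta$ is uniform on $(-\pi/2,\pi/2]$. Independently of it,

$$\tanh2\xi=\frac{|\beta|^2-|\alpha|^2}{|\beta|^2+|\alpha|^2}$$

is uniform on $(-1,1)$.

Almost surely, one of two cases holds. If $\cos\eta>c\cosh\xi$, Lemma 1 shows that the solution exists throughout the window for small $\epsilon$, and that $M_1^\epsilon$ tends to the value (6). Otherwise Lemma 2 applies, and both components blow up for small $\epsilon$.

For $0<\gamma\le1$, integrate first over $\xi$ and then substitute $\sin\eta=\sqrt{1-\gamma^2}\sin\vartheta$:

$$
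\begin{aligned}
\mathbb P(\cos\eta>\gamma\cosh\xi)&=\frac2\pi\int_0^{\arccos\gamma}\frac{2\cos\eta\sqrt{\cos^2\eta-\gamma^2}}{2\cos^2\eta-\gamma^2}\,d\eta\\
&=\frac2\pi\int_0^{\pi/2}\frac{2(1-\gamma^2)\cos^2\vartheta}{2(1-\gamma^2)\cos^2\vartheta+\gamma^2}\,d\vartheta=1-\frac{\gamma}{\sqrt{2-\gamma^2}}.
\end{aligned}\tag{18}
$$

Taking $\gamma=c$ and $c^2=1-k^2/4$ gives Eq. (17).

For a regular breather, Eq. (6) shows that $M_1\le h$ is equivalent to

$$\frac{h-1}{h+1}\cos\eta+\frac{2}{h+1}\,c\,(c\cos\eta-\mu s\sin\eta)\ge c\cosh\xi.\tag{19}$$

Since $c\cos\eta-\mu s\sin\eta<1$, this inequality forces $\cos\eta>c\cosh\xi$ for any real $\eta$. So regularity is automatic, and the arc of admissible $\eta$ lies inside $(-\pi/2,\pi/2)$. The left side of (19) equals $\varrho_h\cos(\eta+\eta_h)$ for a constant $\eta_h$. Its probability is thus given by Eq. (18) with $\gamma=c/\varrho_h$, and is zero if $\varrho_h\le c$. The limiting law has no finite atoms, so Eq. (16) follows. ∎

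For $k=\sqrt2$ and the ratio $\mu=1/2$ used in Ref. [5], the law reads

$$\lim_{\epsilon\to0}\mathbb P(M_1^\epsilon>h)=\frac{h+1}{\sqrt{3h^2-2h}},\qquad h\ge1+\sqrt{3/2}.$$

The first wave therefore exceeds *any* prescribed level, in both components, with limiting probability at least $1/\sqrt3\approx0.577$. The finite heights have the tail $4/(3\sqrt3\,h)$.

Ref. [5] instead multiplies the two backgrounds by real random factors $1+\epsilon g_j(t)$, and observes that a small difference between $g_1$ and $g_2$ suffices for high waves. The argument above accounts for this. By Eq. (11), $(\alpha,\beta^*)$ is an invertible linear image of $(\hat g_1(k),\hat g_2(k))$. If that Gaussian vector is nondegenerate, however strongly correlated, then $(\xi,\eta)$ has a positive density and the limiting blow-up probability is positive. If $g_1=g_2$, then $\xi=\eta=0$ and the height tends to $1+2c<3$.

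### Beyond the integrable limit

The integrable coupling separates two different responses to weak noise.

**Theorem 3.** *Consider Eqs. (1) with the data (15).*

*(a) If $\chi<1$, then almost surely both $M_j^\epsilon\to1+2c<3$.*

*(b) For every $h$ there is $\chi_h>1$ such that, for each fixed $\chi\in(1,\chi_h)$, almost surely both $M_j^\epsilon>h$ for all small $\epsilon$.*

*Proof.* The real-linear operator $\mathcal L$ preserves the complementary spaces $E_\pm=\{w_2=\pm w_1^*\}$. On $E_+$ it is given by Eq. (9). On $E_-$ each constant $2$ in that matrix becomes $2\chi$, so the squared growth rate is $\kappa^2(4\chi-\kappa^2)$. Estimate (10) holds with the largest rate and its projection $\Pi$, and $\Pi w_0\ne0$ almost surely.

If $\chi<1$, the fastest modes lie in $E_+$. They match the breather with $\xi=\eta=0$, which solves Eqs. (3) for every $\chi$ because its product $qp$ is real. Lemma 1 gives (a).

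For $\chi$ slightly above 1, the fastest modes lie in $E_-$, with the same $k$ and the rate $\sigma_\chi=k\sqrt{4\chi-k^2}$. Up to a positive factor and a translation in $t$, each of them equals $v=i\sigma\cos(kt)\,\mathbf e_\chi$. Here $\mathbf e_\chi$ is $\mathbf e$ with $\phi$ replaced by $\arcsin(k/(2\sqrt\chi))$. Define $W_\chi$ by

$$W(z)=e^{\sigma_\chi z}v+\int_{-\infty}^ze^{(z-y)\mathcal L}\mathcal N(W(y))\,dy.\tag{20}$$

The operator $\mathcal L$ differs from its value at $\chi=1$ by a bounded operator of norm $O(\chi-1)$. Hence $\|e^{z\mathcal L}\|\le Ce^{5\sigma z/4}$ for $z\ge0$, uniformly for $\chi$ near 1. For sufficiently negative $z_0$, Eq. (20) is then a uniform contraction on the unit ball of the norm $\sup_{z\le z_0}e^{-3\sigma z/4}\|W(z)\|_{H^1}$. Its solution is continuous in $\chi$, by dominated convergence. Two substitutions into Eq. (20) give $W_\chi=e^{\sigma_\chi z}v+O(e^{2\sigma_\chi z})$.

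By uniqueness, $W_1$ is the breather with $(\xi,\eta)=(0,\pi/2)$. Its denominator $\tau_0=i\sinh Z-c\cos T$ first vanishes at $Z=0$. The zeros are nondegenerate, and $\tau_1=\sin2\phi\neq0$ at each of them. By (P), both heights exceed $h$ on some interval $z\le R<0$.

Continuous dependence gives the same conclusion for $W_\chi$ when $1<\chi<\chi_h$. Almost every noise sample selects a translate of this one solution, so Lemma 1 gives (b). ∎

In Theorem 3 the interval depends on $h$. Unbounded heights also occur in fixed models, with no integrability assumed. Let $f$ in Eqs. (3) be a real polynomial with $f'(1)>0$, and define $Q_j$ by Eq. (2). After a rescaling and a change of carrier phase we may take $f(1)=f'(1)=1$. This class includes cubic–quintic models whose defocusing quintic term keeps the scalar equation bounded.

**Theorem 4.** *For every such polynomial $f$ and the data (15), there is an event of positive probability on which $\max(M_1^\epsilon,M_2^\epsilon)\to\infty$ as $\epsilon\to0$.*

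*Proof.* The linearization is again Eq. (9). Solve Eq. (20) with rate $\sigma$ and with $v$ given by Eq. (11). Now $\mathcal N$ contains no conjugates, so the solution is holomorphic in $(\alpha,\beta)$. By uniqueness and translation invariance, for very negative $z$ it has the form

$$W=\mathcal W(\alpha e^{\sigma z+ikt},\beta e^{\sigma z-ikt}),\qquad
\mathcal W=\sum W_{jl}\,\zeta_1^j\zeta_2^l,\qquad|W_{jl}|\le Cr^{-j-l},$$

for some $r>0$. By Lemma 1 it suffices to show that $W$ blows up for a set of $(\xi,\eta)$ of positive measure.

First, $\mathcal W(\zeta,0)$ is not entire. Otherwise $(u_1,u_2)=(1,1)+\mathcal W(e^x,0)$ would be an entire solution of

$$k^2u_1''-i\sigma u_1'=2[f(V)-1]u_1,\qquad k^2u_2''+i\sigma u_2'=2[f(V)-1]u_2,\qquad V=u_1u_2.$$

Integrating from $x=-\infty$ gives $k^2(u_1'u_2-u_1u_2')=i\sigma(V-1)$ and $k^2u_1'u_2'=2\int_1^V(f-1)$. Therefore

$$V'^2=\frac{8V}{k^2}\int_1^V(f-1)-\frac{\sigma^2}{k^4}(V-1)^2=:P(V),\qquad\deg P\ge3.$$

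The function $V=1+2se^x+\cdots$ is not constant, so it takes a value outside a disc containing all roots of $P$. Along the outward ray from that value, $\int dV/\sqrt{P(V)}$ converges. Thus $V$ becomes infinite at a finite $x$, a contradiction.

We finish with an argument of Hartogs type. Choose a component of $\mathcal W$ for which $\limsup|W_{n0}|^{1/n}>0$, and set

$$c_n(\omega)=\sum_lW_{n+l,l}\,\omega^{2l},\qquad\Xi(\eta)=\limsup_{n\to\infty}\frac1n\ln\big|c_n(re^{i\eta}/2)\big|.$$

For $|\omega|\le r/2$ we have $|c_n|\le C'r^{-n}$. The submean inequality and Fatou's lemma give

$$\frac1{2\pi}\int_0^{2\pi}\Xi\,d\eta\ge\limsup_{n\to\infty}\frac1n\ln|W_{n0}|>-\infty.$$

Hence $\Xi$ is finite almost everywhere.

Up to translations, $(\alpha,\beta)=(e^{i\eta-\xi},e^{i\eta+\xi})$. For very negative $z$, the coefficient of $e^{inkt}$ in the chosen component is $e^{-n\xi}\omega^nc_n(\omega)$, where $\omega=e^{\sigma z+i\eta}$.

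Suppose that $W$ is global. It is real analytic in $z$, because it is analytic for very negative $z$ and the flow is holomorphic in the data. The formula for the coefficient therefore persists up to $|\omega|=r/2$. Fourier coefficients are bounded in $n$, which forces $\xi\ge\Xi(\eta)+\ln(r/2)$. So $W$ blows up whenever $\xi<\Xi(\eta)+\ln(r/2)$, and this set has positive measure. ∎

## 4. Conclusions/Future Work

The waves of Ref. [5] are complex translates of the Peregrine soliton, and their height diverges as a pole approaches the real plane. Weak noise selects a complex translation at random. This yields the explicit law (16) and the blow-up probability (17). Ultra-high waves also arise from noise at nearby coupling coefficients and for every polynomial nonlinearity with an unstable background.

The probabilistic results concern the first wave, in the weak-noise limit at a fixed period. We have not determined how the height in Theorem 3(b) depends on $\chi-1$, nor whether the solutions in Theorem 4 blow up at fixed $\epsilon$. The statistics of later waves and a physical realization of the sign-indefinite coupling also remain open.

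## Appendix

We identify Eq. (5) with Eq. (2) of Ref. [5], using that paper's $\psi_j$, $z_j$, $\mathcal A$, $\mathcal B$ and $\mathcal C$. In our scaling its spectral parameter is $\lambda=i$. Put

$$F_\pm=\sqrt{1\pm\mu}\,(\psi_1\mp i\psi_2),\qquad G_\pm=\sqrt{1\mp\mu}\,e^{2iz}(\psi_3\mp i\psi_4).$$

On each pair, $\mathcal C$ acts as $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$, and $\mathcal B=2i\mathcal C+iI$. Apart from the degenerate case $F_\pm+G_\pm=0$, it follows that

$$(F_\pm,G_\pm)\propto(1+\theta_\pm,\,1-\theta_\pm),\qquad\theta_\pm=2t+4iz+\nu_\pm,\qquad\nu_\pm=\frac{F_\pm-G_\pm}{F_\pm+G_\pm}\bigg|_{t=z=0}.$$

The $2\times2$ blocks of $\mathcal A$ have the common eigenvectors $(1,\pm i)^T$. The dressing formula therefore reduces to

$$q=e^{2iz}\left[1+\frac{4F_+G_-^*}{F_+F_-^*+G_+G_-^*}\right],$$

and $p^*$ is the same expression with $+$ and $-$ exchanged. Substituting $\theta_+=X+iY$ and $\theta_-^*=X-iY$ gives Eq. (5), up to an overall sign and real translations, with $ia-b=(\nu_+-\nu_-)/2$.

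For $\mu=1/2$, $(z_1,z_3,z_4)=(3+i,0,3)$ and real $z_2$, this becomes

$$ia-b=\frac{2\sqrt3\,(z_2-2+6i)}{z_2^2+4\sqrt3\,z_2+17-2\sqrt3+6(1+\sqrt3)i}.$$

Inserting $z_2=1/3$, $1/6$ and $12/100$ in Eq. (7) gives the heights quoted after Theorem 1. The wave is regular exactly when

$$z_2^4+8\sqrt3\,z_2^3+(70-4\sqrt3)z_2^2+136\sqrt3\,z_2+4\sqrt3-35>0.$$

Both heights diverge as $z_2$ decreases to the unique positive root, $z_2\approx0.1155$.
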